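\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{Failure of quantum Stein's lemma for thermal states in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that quantum Stein's lemma is false for pairs of thermal equilibrium states. We construct a translation-invariant, finite-range interaction on $\zz^2$ with a unique, exponentially clustering KMS state $\sigma$. For an open set of faithful i.i.d.\ states $\rho$, the optimal exponent for testing $\rho$ against $\sigma$ in a growing square has no limit: it oscillates between an arbitrarily small fraction and almost all of the value predicted by thermodynamics. We then find all i.i.d.\ states that obey Stein's lemma against every thermal alternative with a periodic finite-range interaction. The maximally mixed state is the only one.
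\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a quantum system is in one of two states $\rho$ and $\sigma$. A \emph{test} is an observable $0\le T\le\id$, whose expectation is the probability of deciding for $\sigma$. Its two error probabilities are
\[\alpha(T)=\rho(T),\qquad \beta(T)=\sigma(\id-T).\]
Quantum Stein's lemma \cite{HP91,ON} concerns $n$ independent copies of the system. It says that the smallest $\beta(T)$ compatible with $\alpha(T)\le\varepsilon$ is $e^{-nD(\rho|\sigma)+o(n)}$, where $D$ is the relative entropy.

In statistical mechanics one is given a large piece of a single sample instead of independent copies, and much work has gone into extending the lemma to that situation \cite{BS,HMO,JOPS,DPR}. Pautrat and Wang \cite{PW} proved Ke Li's one-shot bound \cite{Li} in every von Neumann algebra. From it they obtained first and second order results for general sequences of states, provided that the relative entropy grows at a definite rate and that the relative modular operator satisfies a suitable limit theorem. The question is then whether thermal states, the main intended examples, always behave in this way.

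To be precise, let $\rho$ and $\sigma$ be states of a spin system on $\zz^d$, let $\Lambda_L=\{1,\dots,L\}^d$, and set
\[\beta_L(\varepsilon)=\min\{\beta(T):\ T\text{ supported in }\Lambda_L,\ \alpha(T)\le\varepsilon\}.\]
When $\sigma$ is an equilibrium state for an interaction $\Phi$, one expects that
\begin{equation}\label{eq:stein}
\lim_{L\to\infty}-L^{-d}\log\beta_L(\varepsilon)=f(\rho,\Phi)\qquad\text{for all }\varepsilon\in(0,1),
\end{equation}
where $f(\rho,\Phi)$ is the excess free energy per site of $\rho$. Sagawa et al.\ \cite{Sag} proved this for ergodic $\rho$ when the restriction of $\sigma$ to $\Lambda_L$ is replaced by the Gibbs state of the isolated cube. The replacement is harmless if $\sigma$ has the weak Gibbs property, which holds for finite-range interactions in dimension one and at high temperature \cite{JPT}; see also the discussion of Stein's lemma in \cite{JPS}. Pettinari \cite{Pet} recently showed that the weak Gibbs property can fail on $\zz^2$. Wesle \cite{Wes} showed that the identity between relative entropy density and excess free energy can fail too, for an explicit translation-invariant $\rho$. These are the closest earlier results. To our knowledge it remained open whether Stein's lemma holds when \emph{both} hypotheses are thermal states.

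We show that it does not, even when $\rho$ is a faithful product state, that is, the equilibrium state of non-interacting spins. The limit in \eqref{eq:stein} need not exist at all (Theorem~\ref{theo:main}). Such an alternative $\sigma$ can be found for every i.i.d.\ state other than the trace, if periodic interactions are allowed, whereas the trace always satisfies \eqref{eq:stein} (Theorem~\ref{theo:dich}).

Let us describe the construction. One spin state, the \emph{blank}, has a large energy $E$, and $\rho$ is mostly blank. A region full of blanks should cost a factor $e^{-E}$ per site under $\sigma$. However, a \emph{frame} of other spin states around the region can make the blanks tunnel to low energy, at a cost per site that is only a power of $E$. Frames exist only in sizes $p^k$, so the shortcut is available at some scales and not at others. The tunnelling uses Bouch's observation \cite{Bou} that certain planar trees can be grown in factorially many ways. The rules that make it depend on the whole frame are adapted from the echo algorithms of distributed computing \cite{Cha}.

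The main difficulty comes from the faithfulness of $\rho$. A sample of $\rho$ has a positive density of defects, and these defects move. A test could therefore use superpositions of defect configurations in which the tunnelling amplitudes cancel. We exclude this with a family of frames that differ only in the energy at which the tunnelling ends. The amplitude is an analytic function of that energy. If it is small for every frame, extrapolation shows that its leading coefficient at infinity is small, and this coefficient involves no motion of the defects.

Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:main} contains the counterexample and its proof. Section~\ref{sec:appl} gives the classification of i.i.d.\ null hypotheses.

\section{KMS states and lattice combinatorics}\label{sec:prelim}

Our reference for spin systems is \cite{BR}. Each site of $\zz^d$ carries a copy of a finite-dimensional Hilbert space, $\A_X$ is the algebra of observables in $X$, and $\sigma_X$ is the density matrix of a state $\sigma$ on $\A_X$. An interaction is a family of self-adjoint elements $\Phi(X)\in\A_X$. All our interactions have finite range and are \emph{periodic}, that is, invariant under a finite-index group of translations. The inverse temperature is $1$. We write
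\[H_\Lambda(\Phi)=\sum_{X\subset\Lambda}\Phi(X),\qquad
\gamma_\Lambda=\frac{e^{-H_\Lambda(\Phi)}}{\tr e^{-H_\Lambda(\Phi)}},\qquad
P(\Phi)=\lim_L L^{-d}\log\tr e^{-H_{\Lambda_L}(\Phi)}.\]
For an i.i.d.\ state $\rho$, the excess free energy is
\[f(\rho,\Phi)=\lim_LL^{-d}D(\rho_{\Lambda_L}|\gamma_{\Lambda_L}).\]
It equals the energy per site of $\rho$, minus its entropy per site, plus $P(\Phi)$.

The interaction generates a dynamics $\tau_t$. A state $\sigma$ is \emph{KMS} if $\sigma(a'\tau_{\mathrm i}(a))=\sigma(aa')$ for all $\tau$-entire $a$ and all $a'$. Every limit point of $\gamma_\Lambda$ as $\Lambda\uparrow\zz^d$ is KMS; we call these limit points \emph{thermal states}. KMS states satisfy the Roepstorff--Araki--Sewell inequality \cite[Theorem 5.3.15]{BR}: for local $a$, with $H$ the formal Hamiltonian,
\begin{equation}\label{eq:ras}
\sigma(a^*[H,a])\ \ge\ \sigma(a^*a)\log\frac{\sigma(a^*a)}{\sigma(aa^*)}.
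\end{equation}

In $\zz^2$, neighbours, paths and connectedness refer to the nearest-neighbour graph, and $\partial X$ is the set of neighbours of $X$ outside $X$. The prefix $*$ means that diagonal steps are allowed too. We need three facts.

\begin{itemize}
\item[(F1)] In a rooted forest with $n$ vertices, let $h(u)$ be the number of descendants of $u$, including $u$. There are $n!/\prod_uh(u)$ orderings of the vertices that put parents before children \cite[\S5.1.4]{Knu}.
\item[(F2)] At most $16^n$ connected sets, and at most $64^n$ $*$-connected sets, have $n$ sites and contain a given site. Hence the sum of $\lambda^{|O|}$ over all finite sets $O$ whose components all meet a finite set $X$ is at most $2^{|X|}$ if $\lambda\le1/32$. The same holds for $*$-components if $\lambda\le1/128$.
\item[(F3)] Let $I$ be finite and $*$-connected. The sites that are $*$-adjacent to $I$ and are joined to infinity by a path avoiding $I$ form a connected set \cite[Lemma 2.23]{Kes}.
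\end{itemize}

\section{Our result and its proof}\label{sec:main}

\begin{theo}\label{theo:main}
Let $\eta\in(0,1)$. For every sufficiently large integer $q$ there are a unit vector $b\in\cc^q$, a number $\delta>0$ and a translation-invariant finite-range interaction $\Phi$ on $\zz^2$, with one-site space $\cc^q$, that have the following properties.
\begin{enumerate}
\item The terms of $\Phi$ involving more than one site have norm at most $\eta$. The interaction has exactly one KMS state $\sigma$, and its correlations decay exponentially.
\item Let $\rho$ be any i.i.d.\ state whose one-site density matrix $\varrho$ satisfies $\langle b,\varrho b\rangle\ge1-\delta$. Then $f=f(\rho,\Phi)>0$, and for every $\varepsilon\in(0,1)$,
\[\liminf_{L\to\infty}\frac{-\log\beta_L(\varepsilon)}{L^2}\le\eta f,\qquad
\limsup_{L\to\infty}\frac{-\log\beta_L(\varepsilon)}{L^2}\ge(1-\eta)f.\]
The same two inequalities hold for $L^{-2}D(\rho_{\Lambda_L}|\sigma_{\Lambda_L})$.
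\end{enumerate}
\end{theo}

\begin{rema}
If $\varrho$ is invertible, $\rho$ is the unique KMS state of the one-site interaction $-\log\varrho$, so both hypotheses are thermal. By the results quoted in section~\ref{sec:intro}, no such example exists on $\zz$.
\end{rema}

We fix $\theta=\eta/40$ and a prime $p$ with $\theta p^2\ge1$. We then choose $q$, put $\mu=1+\log(32q)$, take $E$ large, and finally take $\delta$ small. The letter $C$ denotes constants that depend only on $\theta,p,q$. In particular they do not depend on $E$.

\subsection{The interaction}

We call the vectors of an orthonormal basis of $\cc^q$ \emph{symbols}, and identify configurations of symbols with basis vectors. The symbols are:
\begin{itemize}
\item the \emph{vacancy} $\circ$; a site with any other symbol is \emph{occupied};
\item the \emph{fluid} symbols: the blank $b$, which has \emph{stage} $0$ and no pointer, and the pairs made of a stage in $\{1,\dots,7\}$ and a \emph{pointer} to one of the four neighbours;
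\item the \emph{tiles}, each made of a \emph{label}, a \emph{bit} in $\{0,1\}$ and a stage in $\{0,\dots,7\}$;
\item \emph{idle} symbols, which only serve to bring the total number to $q$.
\end{itemize}

The labels describe a square cut into $3\times3$ blocks, with the central block removed. A label consists of a block $(i,j)\in\{0,1,2\}^2\setminus\{(1,1)\}$, a horizontal and a vertical \emph{position}, each equal to \emph{first}, \emph{middle} or \emph{last}, a residue $c$ modulo $p$, and a pointer. They are restricted as follows.
\begin{itemize}
\item If some position is first, then $c=1$. If some position is last and none is first, then $c=0$.
\item The pointer is left if only the vertical position is first, and down if only the horizontal position is first. It may be left or down if neither is first.
\item If both positions are first, the tile is a \emph{corner}. The corner of block $(0,0)$ has no pointer and is called a \emph{root}. The corners of blocks $(0,1),(0,2),(2,1)$ point down, and the other corners point left.
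\end{itemize}
A \emph{port} is a tile of block $(0,1)$ with horizontal position last and vertical position first.

A tile of block $(i,j)$ \emph{calls} its right neighbour in two cases. If its horizontal position is not last, it calls for a tile of the same block, with the same vertical position and a horizontal position other than first. If its horizontal position is last, and the block $(i+1,j)$ exists and has a corner pointing left, it calls for a tile of that block with the same vertical position and horizontal position first. Calls to the upper neighbour are defined by exchanging the two directions. A tile \emph{fits} if all its calls are satisfied and if, when none of its positions is first, its left and lower neighbours are tiles whose residues add up to its own.

A site with a pointer is the \emph{child} of the site it points to, its \emph{parent}, and the pair is an \emph{edge}. An edge is \emph{legal} if the following two conditions hold.
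\begin{itemize}
\item Both ends are fluid; or both are tiles and the parent calls the site of the child; or the parent is a port and the child is fluid and is its right neighbour.
\item The two stages are equal, or the stage of the parent is odd and they differ by one.
\end{itemize}
We will often use this consequence:
\begin{equation}\label{eq:rule}
\parbox{0.8\textwidth}{along a legal edge, an even stage of the parent is shared by the child, and an odd stage of the child is shared by the parent.}
\end{equation}

A \emph{move} at $u$ changes the stage of a fluid symbol or tile at $u$ by $\pm1$. Nothing else changes, except that a fluid symbol acquires or loses its pointer between stages $0$ and $1$. The move is allowed if, both before and after it, all edges with an end at $u$ are legal and the symbol at $u$ fits if it is a tile. Moves are reversible. They preserve vacancies, idle symbols, labels and bits. They also preserve the legality or illegality of an edge for as long as the edge exists. The \emph{sector} of a configuration is the set of configurations that can be reached from it by moves.

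Let $A_u$ be the adjacency operator of the moves at $u$. It is supported on $u$ and its four neighbours, and $\|A_u\|\le4$. The one-site energy $U$ is diagonal, with $U(\circ)=0$ and
\[U-\mu=\begin{cases}
E&\text{for fluid symbols of stage at most }6,\\
0&\text{for fluid symbols of stage $7$ and idle symbols},\\
\theta E&\text{for tiles of stage $7$ with bit }1,\\
2\theta E&\text{for all other tiles.}\end{cases}\]
The interaction $\Phi$ consists of the terms $U_u$ and $-\theta A_u$. For finite $D\subset\zz^2$ we let $H_D=\sum_{u\in D}(U_u-\theta A_u)$ act on the configurations on $D$, all sites outside $D$ being regarded as vacant. Since $\mu\ge4\theta$ and vacancies do not move, $H_D\ge0$.

\subsection{Frames}

Let $\ell\in\{p,p^2,\dots\}$. A \emph{frame of size $\ell$} is a set of tiles that fills the eight outer $\ell\times\ell$ blocks of a $3\ell\times3\ell$ square as follows. The block and positions of each tile describe its location, and the tile with coordinates $(i,j)\in\{0,\dots,\ell-1\}^2$ in its block has residue $\binom{i+j}i$. The central block is the \emph{hole}.

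By Kummer's theorem, $p$ divides $\binom{i+j}i$ if and only if the addition of $i$ and $j$ in base $p$ has a carry. So these residues are admissible, and every tile of a frame fits. The pointers of a frame form a tree whose root is the lower left tile. In particular, distinct frames share no tile.

\begin{lemm}\label{lem:frame}
Let $r$ be a root in a configuration with finitely many occupied sites. Suppose that $r$ and all tiles descending from it through tiles fit, and that each of these descendants is called by its parent. Then, together with $r$, they form a frame.
\end{lemm}

\begin{proof}
Take a corner that is $r$ or descends from $r$. Following the calls to the right, we find a row of descendants that ends with a tile of position last. Let $w\ge2$ be its length. Going up, we similarly find a column of length $w'\ge2$.

By induction on $i+j$, every site $(i,j)$ of the resulting $w\times w'$ rectangle holds a descendant of $r$ with the correct block and positions, and with residue $\binom{i+j}i$. Indeed, for $i,j\geq1$ the site is called by both $(i-1,j)$ and $(i,j-1)$, and it points to one of them.

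The residues vanish on the last row, apart from its first site. Taking $i=p^a\le w-1$ shows that the digit of order $a$ of $w'-1$ is $p-1$. The same holds with $w$ and $w'$ exchanged, so $w=w'$ is a power of $p$.

The calls between blocks now produce the next corner as a descendant, and they force the two blocks to have a common side. In this way we reach all eight blocks. No tile of the frame calls a site outside the frame, so there are no other descendants.
\end{proof}

\begin{lemm}\label{lem:short}
Consider a sequence of moves on a finite set. If a site $v$ is blank at the start and has stage $7$ at the end, then $v$ lies in the hole of a frame whose root has stage $7$ at the end.
\end{lemm}

\begin{proof}
Start the sequence just after the last time at which $v$ is blank. Then $v$ begins at stage $1$, ends at stage $7$, and is never at stage $0$. If a site with these three properties has a pointer, it keeps it. Its edge is always legal, because the site moves. By \eqref{eq:rule} its parent has the same three properties.

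So all ancestors of $v$ have them. Among $v$ and its ancestors, the first to reach stage $3$ cannot have a parent, again by \eqref{eq:rule}. It is therefore a root $r$, and it visits stages $2$ and $4$.

A tile that visits stages $2$ and $4$ moves. Hence it fits, its edges are legal, and by \eqref{eq:rule} its tile children also visit stages $2$ and $4$. Lemma~\ref{lem:frame} shows that the tiles descending from $r$ form a frame. The line of ancestors of $v$ consists of fluid sites until it enters this frame through the port. The right neighbour of the port is in the hole, and a path of fluid sites cannot leave the hole.
\end{proof}

\subsection{The KMS state}

Let $n_u$ be the projection onto occupied symbols at $u$, and let $P_D=\prod_{u\in\partial D}(\id-n_u)$. Each $n_u$ commutes with all terms of $\Phi$.

\begin{lemm}\label{lem:kms}
The interaction $\Phi$ has a unique KMS state $\sigma$, and its correlations decay exponentially. Under $\sigma$, all components of the occupied set are almost surely finite. For finite $D$ and any configuration $y$ on $D$,
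\begin{equation}\label{eq:kms}
\sigma_D\ge2^{-5|D|}e^{-H_D},\qquad \sigma\big(|y\rangle\langle y|\,P_D\big)\le\langle y,e^{-H_D}y\rangle.
\end{equation}
\end{lemm}

\begin{proof}
Let $\sigma$ be any KMS state, and let $N$ be a finite product of projections $n_v$ or $\id-n_v$ with $v\ne u$. Apply \eqref{eq:ras} to $a_s=|\circ\rangle\langle s|_u\,N$ and sum over the occupied symbols $s$. Let $V$ be the sum of the five terms $-\theta A_v$ that involve $u$. It has norm at most $1/2$ and commutes with $n_uN=\sum_sa_s^*a_s$. Since
\[a_s^*[H,a_s]=-U(s)a_s^*a_s+a_s^*Va_s-a_s^*a_sV,\]
the left side of the summed inequality is at most $(1-\mu)\sigma(n_uN)$. The log-sum inequality applied to the right side gives
\[\sigma(n_uN)\le qe^{1-\mu}\sigma\big((\id-n_u)N\big)=\tfrac1{32}\,\sigma\big((\id-n_u)N\big).\]
So $k$ given sites are all occupied with probability at most $32^{-k}$, and all vacant with probability at least $2^{-k}$. In particular, occupied components are finite.

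For $a\in\A_D$ we have $\tau_t(aP_D)=e^{\mathrm itH_D}ae^{-\mathrm itH_D}P_D$. Let $a'$ be local, supported outside $D$, and commuting with $P_D$. The KMS condition says that the functional $a\mapsto\sigma(aa'P_D)$ on the matrix algebra $\A_D$ satisfies the KMS identity for $H_D$. Hence
\begin{equation}\label{eq:markov}
\sigma(aa'P_D)=\frac{\tr(e^{-H_D}a)}{\tr e^{-H_D}}\,\sigma(a'P_D).
\end{equation}
The all-vacant configuration is an eigenvector of $H_D$ with eigenvalue $0$. So $\sigma(P_D)/\tr e^{-H_D}$ is the probability that $D\cup\partial D$ is vacant, which lies in $[2^{-5|D|},1]$. This gives \eqref{eq:kms}.

For uniqueness we use disagreement percolation \cite{vdB}. Let $\sigma'$ be a second KMS state, and work in $\sigma\otimes\sigma'$. Call a site marked if it is occupied in at least one copy. Let $a\in\A_X$, let $B$ be the set of sites within graph distance $R$ of $X$, and let $a'$ be local and supported outside $B\cup\partial B$. Let $M$ be the set of sites joined to $\partial B$ by a path of marked sites in $B\cup\partial B$, and put $D=B\setminus(M\cup\partial M)$.

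The event that $M$ takes a given value depends only on occupations outside the corresponding $D$, and it implies that $\partial D$ is vacant in both copies. If $X\subset D$, then by \eqref{eq:markov} this event contributes nothing to the expectation of $(a\otimes\id-\id\otimes a)(a'\otimes\id)$. The event $X\not\subset D$ requires a marked path of $R+1$ sites starting in $X\cup\partial X$, so it has probability at most $5|X|4^R16^{-R-1}$. By the Cauchy--Schwarz inequality,
\[|\sigma(aa')-\sigma'(a)\sigma(a')|\le2|X|^{1/2}\,2^{-R}\,\|a\|\|a'\|.\]
Taking $a'=\id$ gives uniqueness, and then taking $\sigma'=\sigma$ gives exponential decay.
\end{proof}

By uniqueness, $\sigma$ is translation invariant. This proves the first part of Theorem~\ref{theo:main}.

\subsection{Squares that no frame fits}

Let $L=2p^k$, and let $F\in\A_{\Lambda_L}$ be the projection onto configurations with at least $(1-\theta)L^2$ blanks. We claim that, for large $E$,
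\begin{equation}\label{eq:bad}
\sigma(F)\le e^{-(1-3\theta)EL^2}.
\end{equation}
Let $O$ be the union of the occupied components that meet $\Lambda_L$, and let $y$ be the configuration on $O$. By \eqref{eq:kms}, a given pair $(O,y)$ has probability at most $\langle y,e^{-H_O}y\rangle$. By Lemma~\ref{lem:short}, a blank of $y$ that lies in no hole keeps the energy $\mu+E$ throughout the sector of $y$. Bounding $H_O$ from below on this sector, we get
\[\langle y,e^{-H_O}y\rangle\le e^{-(\mu-4\theta)|O|-E\,c(y)},\qquad
c(y)=\theta\,\#\{\text{tiles}\}+\#\{\text{blanks in no hole}\}.\]
Assume that $y$ has at least $(1-\theta)L^2$ blanks in $\Lambda_L$. If $y$ contains a frame of size $\ell\ge pL/2$, then $c(y)\ge8\theta\ell^2\ge L^2$.

Otherwise all its frames have size $\ell\le L/2$. A row of $\Lambda_L$ that meets the hole of such a frame contains at least $\ell$ of its tiles. Indeed, it either contains a whole row of one of the two side blocks, or stays within the frame's square and has at least $L-\ell$ sites outside the hole. So the holes cover no more sites of $\Lambda_L$ than there are tiles in $\Lambda_L$, that is, at most $\theta L^2$. Hence $c(y)\ge(1-2\theta)L^2$ in both cases.

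Since $qe^{4\theta-\mu}\le1/32$, summing over $(O,y)$ with (F2) gives $\sigma(F)\le2^{L^2}e^{-(1-2\theta)EL^2}$. This proves \eqref{eq:bad}.

\subsection{Trees that avoid the defects}

Now let $\ell=p^k>4$. Choose coordinates in which the hole of a frame of size $\ell$ is $\{0,\dots,\ell-1\}^2$, and let $\Lambda=\{2,\dots,\ell-3\}^2$. The \emph{rim} is the outermost layer of the hole.

Let $x$ be a configuration on $\Lambda$. Its non-blank sites are \emph{defects}. A site is \emph{spoiled} if it is a defect or a neighbour of one. The $*$-components of the spoiled set are \emph{islands}; they do not meet the rim. Let $\Gamma$ be the set of sites joined to the rim by a path of unspoiled sites of the hole, and let $J$ be the rest of the hole.

For $0\le j\le j_*=\lceil\log_2\ell\rceil$, let $\G_j$ consist of the rim and the sites of the hole with a coordinate divisible by $2^j$. This set is connected, and $\ell\le|\G_j|\le14\,\ell^22^{-j}$. Let $O_j$ be the union of the islands that meet $\G_j$. We call $x$ \emph{good} if
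\[|J|\le\frac{\ell^2}{\mu+E}\qquad\text{and}\qquad|O_j|\le|\G_j|\quad\text{for all }j.\]

\begin{lemm}\label{lem:tree}
(a) If $\delta$ is small enough, the probability under $\rho$ that $x$ is good tends to $1$ as $\ell\to\infty$.

(b) If $x$ is good, one can choose pointers on the frame and on $\Gamma$ so that they form a single tree $\T$, in which $\Gamma$ is attached to the port and $\prod_{u\in\T}h(u)\le C^{\ell^2}$.
\end{lemm}

\begin{proof}
We first note how to make detours. Consider a path in the hole whose ends can be joined to infinity avoiding any one given island. If it meets an island, then by (F3) the part between the first and last visits can be replaced by a path of sites $*$-adjacent to that island. These sites are unspoiled and lie in the hole. Repeating this removes all spoiled sites from the path.

(a) The defects are independent and have density at most $\delta$. Among any $n$ sites, at least $n/13$ are at mutual distance at least $3$. So $n$ given sites are all spoiled with probability at most $\delta_1^n$, where $\delta_1=(5\delta)^{1/13}$. If $4\delta_1\le1/128$, then (F2) bounds the expectation of $4^{|O_j|}$ by $2^{|\G_j|}$. Hence $|O_j|>|\G_j|$ has probability at most $2^{-\ell}$, and we can sum over $j$.

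By the detour argument, each $v\in J$ belongs to an island or is separated from infinity by one. So for some $n\geq1$ there is a $*$-connected set of $n$ spoiled sites meeting the square of radius $n$ around $v$. Extend the independent field of defects to $\zz^2$. By the ergodic theorem, the fraction of sites $v$ of the hole with this property converges in probability to a number at most $\sum_n(2n+1)^2(64\delta_1)^n$. For small $\delta$ this is less than $1/(\mu+E)$.

(b) Consider the unspoiled sites of the hole that lie in $\G_j$ or are $*$-adjacent to $O_j$. Let $S_j$ be the component of the rim in this set. Then
\[S_{j_*}\subset\dots\subset S_0=\Gamma,\qquad|S_j|\le9|\G_j|,\]
and the detour argument gives $\Gamma\cap\G_j\subset S_j$. Take a spanning tree of $S_{j_*}$ rooted at the right neighbour of the port, and extend it successively to $S_{j_*-1},\dots,S_0$.

The descendants of a site $u\in S_j\setminus S_{j+1}$ form a connected set that avoids $S_{j+1}$, and therefore avoids $\G_{j+1}$. So $h(u)\le4^{j+1}$. This bound also holds on $S_{j_*}$ with $j=j_*$. Therefore
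\[\sum_{u\in\Gamma}\log h(u)\le\sum_j9|\G_j|(j+1)\log4\le C\ell^2.\]

In each block of the frame, let the non-corner tile with coordinates $(i,i')$ point left if the $2$-adic valuation of $i$ is at most that of $i'$, and down otherwise. For each $j$, the set of tiles with a coordinate divisible by $2^j$ is then closed under taking parents within the block. Other blocks and $\Gamma$ are attached only to the first row or column. So the same estimate applies off the first row and column. The fewer than $2\ell$ remaining tiles of the block have $h(u)\le9\ell^2$.
\end{proof}

We record how stages evolve on $\T$ when no other site points into $\T$. Call an assignment $y$ of stages to $\T$ \emph{legal} if it satisfies the stage condition on each edge of $\T$; a fluid site at stage $0$ is understood to be blank. Then $\min(y,s)$ is legal for every $s$. We can pass from $\min(y,s-1)$ to $\min(y,s)$ by raising the $n_s$ sites where $y\ge s$ one at a time. Any order is allowed that puts parents first when $s$ is odd, and children first when $s$ is even. We call this a \emph{wave}. By (F1) and Lemma~\ref{lem:tree},
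\begin{equation}\label{eq:wave}
\text{a wave on $n_s$ sites can be performed in at least }n_s!\,C^{-\ell^2}\text{ ways.}
\end{equation}

\subsection{Tunnelling amplitudes cannot cancel}

\begin{prop}\label{prop:key}
If $E$ is large enough, the following holds for every $\ell=p^k>4$. Let $x$ be a good configuration on $\Lambda$, and let $\phi$ be a unit vector with $\langle\phi,\sigma_\Lambda\phi\rangle\le e^{-18\theta E\ell^2}$. Then $|\langle x,\phi\rangle|\le q^{-\ell^2}$.
\end{prop}

\begin{proof}
Put $m=\ell^2$, and let $D$ be the square formed by the frame and its hole. Extend $x$ to a configuration $\hat x$ on $D$, with blanks on the rest of the hole and with the frame of Lemma~\ref{lem:tree} at stage $0$. Let $\hat\phi$ be the tensor product of $\phi$ with the part of $\hat x$ outside $\Lambda$.

Enumerate the $8m$ tiles of the frame. For $0\le k\le8m$, set the first $k$ bits to $1$ and the others to $0$. Bits are conserved and do not affect which moves are allowed. We therefore treat them as parameters of the energy, and write $H^{(k)}$ for the resulting $H_D$. By \eqref{eq:kms},
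\begin{equation}\label{eq:hyp}
\|e^{-H^{(k)}/2}\hat\phi\|^2\le2^{45m}e^{-18\theta Em}\qquad\text{for every }k.
\end{equation}
In this proof ``the root'' is the root of this frame, and $n=|\T|\in[8m,9m]$.

\smallskip
\emph{Step 1: the energy is almost constant while the root has stage at most $6$.}
Let $\C$ be the set of configurations in the sector of $\hat x$ in which the root has stage at most $6$. Let $H_\C$ be the compression of $H^{(k)}$ to their span. By \eqref{eq:rule}, no tile of the frame has stage $7$ in $\C$, so $H_\C$ does not depend on $k$.

No site of $\Gamma$ has stage $7$ in $\C$ either. By Lemma~\ref{lem:short} such a site would lie in the hole of another frame. That frame would consist of defects, so its hole would be contained in $J$.

Let $U_0=8m(\mu+2\theta E)+m(\mu+E)$. On $\C$ the diagonal energy differs from $U_0$ by at most $(\mu+E)|J|\le m$. The off-diagonal part has norm at most $36\theta m\le m$. Therefore
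\[K=\frac{U_0-H_\C}{2m}\qquad\text{satisfies}\qquad\|K\|\le1.\]

\smallskip
\emph{Step 2: the tree decouples while the root has stage at least $2$.}
Let $y_2$ be the assignment of stage $2$ to all of $\T$. Let $y_1$ be the same assignment with the root lowered to stage $1$. Both are reached from $\hat x$ by two waves.

Let $Y$ be the set of configurations on $J=D\setminus\T$ that can be reached from $\hat x|_J$ by moves in $J$, with $\T$ held at $y_2$. None of them points into $\T$: no defect is a neighbour of $\T$, and a new pointer must point to a site of stage $1$.

Let $Y'$ be the set of legal assignments on $\T$ in which the root has stage at least $2$. In these assignments all stages are at least $2$. So on $Y'\times Y$ the moves in $\T$ and the moves in $J$ do not affect each other, and the compression of $H^{(k)}$ is a sum
\[H_\T^{(k)}\otimes\id+\id\otimes H_Y\]
of nonnegative operators, where $H_Y$ does not depend on $k$. By \eqref{eq:rule}, the only move that leaves $Y'\times Y$ is the move of the root from $y_2$ to $y_1$.

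Let $y_0$ be the assignment of stage $0$ to all of $\T$. Since $\hat x=y_0\otimes\hat x|_J$ and $|Y|\le q^m$, there is a unit eigenvector $\chi$ of $H_Y$ with
\begin{equation}\label{eq:chi}
|\langle\hat\phi,y_0\otimes\chi\rangle|\ge q^{-m/2}|\langle x,\phi\rangle|.
\end{equation}
Its eigenvalue $\lambda$ satisfies $0\le\lambda\le(\mu+E+1)|J|\le2m$. Put $\xi=y_1\otimes\chi$, a unit vector supported in $\C$.

\smallskip
\emph{Step 3: low-energy states of the tree.}
Let $\lambda_k$ be the lowest eigenvalue of $H_\T^{(k)}$. The off-diagonal entries are nonpositive, so there is a nonnegative unit eigenvector $\zeta_k$. It has an entry $\zeta_k(y)\ge6^{-n/2}$.

The assignment $y$ is reached from $y_2$ by five waves, some possibly empty. Let $A$ be the adjacency matrix of $Y'$. The diagonal entries of $H^{(k)}_\T$ are at most $2En$, so
\[e^{-H_\T^{(k)}/E}\ge e^{-2n}\big(e^{\theta A/(5E)}\big)^5\qquad\text{entrywise.}\]
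By \eqref{eq:wave}, each wave contributes a matrix element of $e^{\theta A/(5E)}$ that is at least $(\theta/5E)^nC^{-m}$. Since $\lambda_k\ge0$,
\begin{equation}\label{eq:amp}
\zeta_k(y_2)\ge\langle y_2,e^{-H_\T^{(k)}/E}y\rangle\,\zeta_k(y)\ge E^{-Cm}.
\end{equation}

The diagonal energy on $Y'$ is smallest when all stages equal $7$. Its minimum is $\mu n+(16m-k)\theta E$, and $\lambda_k$ lies below it by at most $m$. So $\lambda_0-\lambda_{8m}\ge2\theta Em$ for large $E$. We also have $0\le\lambda_k-\lambda_{k+1}\le\theta E$.

For $0\le i<m$, let $k_i$ be the first index with $\lambda_{k_i}\le\lambda_0-2i\theta E$. Put
\[z_i=\lambda_{k_i}+\lambda,\qquad t_i=U_0-z_i,\qquad w_i=2m/t_i.\]
For large $E$ we get
\begin{equation}\label{eq:nodes}
0\le z_i\le17\theta Em,\quad \tfrac12Em\le t_i\le2Em,\quad \tfrac1E\le w_i\le\tfrac4E,\quad |t_i-t_j|\ge\theta E|i-j|.
\end{equation}

\smallskip
\emph{Step 4: an analytic function that is small at every $w_i$.}
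Consider a sequence of moves from the support of $\xi$ to a configuration in which the root has stage $0$. Every site of $\T$ must visit stage $0$ along the way. Otherwise, by \eqref{eq:rule}, none of its ancestors would. So the sequence has at least $n_0=2n-1\leq 18m$ moves. As $\hat\phi$ is supported where the root has stage $0$, we have $\langle\hat\phi,K^j\xi\rangle=0$ for $j<n_0$. Define, for $|w|<1$,
\[g(w)=\sum_{j\ge0}w^j\,\langle\hat\phi,K^{n_0+j}\xi\rangle.\]
This function does not depend on $k$, and its coefficients have modulus at most $1$.

Fix $i$ and write $H=H^{(k_i)}$, $\zeta=\zeta_{k_i}$. By Step 2, $(H-z_i)(\zeta\otimes\chi)=-\theta\zeta(y_2)\,\xi$. We cancel this remainder by setting
\[\psi=\frac{\zeta\otimes\chi}{\theta\zeta(y_2)}+(H_\C-z_i)^{-1}\xi,\qquad\text{where}\quad(H_\C-z_i)^{-1}=\frac1{t_i}\sum_{j\ge0}w_i^jK^j.\]
Then $\langle\hat\phi,\psi\rangle=t_i^{-1}w_i^{n_0}g(w_i)$, and $\|\psi\|\le E^{Cm}$ by \eqref{eq:amp}.

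The vector $(H-z_i)\psi$ is the part of $H(H_\C-z_i)^{-1}\xi$ that lies outside $\C$. It comes only from the move of the root from stage $6$ to stage $7$. When the root has stage $6$, so do all $8m$ tiles of the frame. Reaching such a configuration from the support of $\xi$ takes at least $32m\ge n_0+m$ moves. Hence
\[\|(H-z_i)\psi\|\le2\theta\,t_i^{-1}w_i^{n_0+m}.\]
Splitting the spectrum of $H$ at $z_i+1$ gives
\[|\langle\hat\phi,\psi\rangle|\le e^{(z_i+1)/2}\,\|e^{-H/2}\hat\phi\|\,\|\psi\|+\|(H-z_i)\psi\|.\]
Together with \eqref{eq:hyp} and \eqref{eq:nodes}, this yields for large $E$
\begin{equation}\label{eq:small}
|g(w_i)|\le E^{Cm}e^{-\theta Em/2}+(4/E)^m\le(5/E)^m.
\end{equation}

\smallskip
\emph{Step 5: extrapolation to $w=0$.}
Let $g_m$ be the Taylor polynomial of $g$ of degree $m-1$. It differs from $g$ by at most $2(4/E)^m$ at each $w_i$. Lagrange's formula gives $g(0)=\sum_ic_i\,g_m(w_i)$, with
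\[c_i=\prod_{j\ne i}\frac{t_i}{t_i-t_j},\qquad
\sum_i|c_i|\le\sum_i\frac{(2m/\theta)^{m-1}}{i!\,(m-1-i)!}\le(4e/\theta)^m.\]
So \eqref{eq:small} implies $|g(0)|\le(C/E)^m$.

On the other hand, $g(0)$ counts sequences of exactly $n_0$ moves. Such a sequence only lowers the stages on $\T$ from $y_1$ to $y_0$, and it leaves the configuration on $J$ unchanged. The number $\mathcal N$ of these sequences does not depend on that configuration. By \eqref{eq:wave}, $\mathcal N\ge n!\,(n-1)!\,C^{-m}$. Since $n\ge8m$, \eqref{eq:chi} gives
\[|g(0)|=\Big(\frac\theta{2m}\Big)^{n_0}\mathcal N\,|\langle\hat\phi,y_0\otimes\chi\rangle|\ge C^{-m}|\langle x,\phi\rangle|.\]
Thus $|\langle x,\phi\rangle|\le(C/E)^m$, which is at most $q^{-m}$ for large $E$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:main}}

The energy per site of $\rho$ is within $\delta E+C$ of $E$. Its entropy per site and $P(\Phi)$ both lie in $[0,\log q]$. So $|f-E|\le\theta E$ for large $E$ and $\delta\le\theta/2$.

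First let $L=2p^k\to\infty$. Then $\rho(F)\to1$ by the law of large numbers. By \eqref{eq:bad}, the test $\id-F$ gives $-\log\beta_L(\varepsilon)\ge(1-3\theta)EL^2$ for large $L$. Monotonicity of the relative entropy gives $D(\rho_{\Lambda_L}|\sigma_{\Lambda_L})\ge-\rho(F)\log\sigma(F)-\log2$. Both upper limits are therefore at least $(1-3\theta)E\ge(1-\eta)f$.

Now let $L=\ell-4$ with $\ell=p^k\to\infty$, so that $\Lambda_L$ is a translate of $\Lambda$. Let $Q$ be the spectral projection of $\sigma_\Lambda$ for the interval $[0,e^{-18\theta E\ell^2}]$. Let $P_{\rm good}$ be the projection onto the span of the good configurations. Proposition~\ref{prop:key}, applied to $\phi=Qx/\|Qx\|$ when $Qx\ne0$, gives $\|Qx\|\le q^{-\ell^2}$ for every good $x$. Hence $\|QP_{\rm good}\|^2\le q^{-\ell^2}$. With Lemma~\ref{lem:tree}(a) we obtain
\begin{equation}\label{eq:good}
\rho(Q)\to0.
\end{equation}
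If $\alpha(T)\le\varepsilon$, put $T'=(\id-Q)(\id-T)(\id-Q)$. Then $\rho(T')\ge1-\varepsilon-o(1)$, uniformly in $T$, and
\[\beta(T)\ge e^{-18\theta E\ell^2}\tr T'\ge e^{-18\theta E\ell^2}\big(1-\varepsilon-o(1)\big).\]
Also, \eqref{eq:kms} gives $\|\log\sigma_\Lambda\|\le(E+C)L^2$, so
\[D(\rho_\Lambda|\sigma_\Lambda)\le-\rho(\log\sigma_\Lambda)\le18\theta E\ell^2+\rho(Q)(E+C)L^2.\]
Both lower limits are therefore at most $18\theta E\le\eta f$.\qed

\section{Applications and comparison of tracial and non-tracial null hypotheses}\label{sec:appl}

The state $\rho$ of Theorem~\ref{theo:main} is almost pure on each site. We now show that what matters is only that its entropy is not maximal.

\begin{theo}\label{theo:dich}
Let $\rho$ be an i.i.d.\ state on $\zz^2$ with one-site density matrix $\varrho$ on $\cc^r$.
\begin{enumerate}
\item If $\varrho\ne\id/r$, there is a periodic finite-range interaction on the same spins, with a unique KMS state, against which $-L^{-2}\log\beta_L(\varepsilon)$ converges for no $\varepsilon\in(0,1)$.
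\item If $\varrho=\id/r$, then \eqref{eq:stein} holds for every thermal state of every periodic finite-range interaction. This is also true on $\zz^d$ for every $d$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of part 1]
Take the model of section~\ref{sec:main} with $\eta=1/2$ and with $q$ a power of $r$. Group the sites into $R\times R$ cells, and put $M=r^{R^2}/q$. The entropy of $\varrho$ is less than $\log r$. So for large $R$ the $M$ largest eigenvalues of $\varrho^{\otimes R^2}$ add up to at least $1-\delta$. We can therefore identify the Hilbert space of a cell with $\cc^q\otimes\cc^M$ in such a way that the first factor is blank with probability at least $1-\delta$.

Let $\Phi$ act on the first factors. The dynamics is trivial on the second factors, so the unique KMS state $\tilde\sigma$ is the product of $\sigma$ and the normalized trace.

Consider a square of $n=L^2$ cells, and let $S$ be the entropy of one cell under $\rho$. Let $\Pi$ be the spectral projection of the density matrix of $\rho$ on this square for the interval $[e^{-n(S+1)},e^{-n(S-1)}]$. Then $\rho(\Pi)\to1$ and $\tr\Pi\le e^{n(S+1)}$.

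For $L=2p^k$, the test $T=\id-F\Pi F$ has $\alpha(T)\to0$. By \eqref{eq:bad},
\[\beta(T)\le M^{-n}\sigma(F)\tr\Pi\le M^{-n}e^{n(S+1)-(1-3\theta)En}.\]
For $L=\ell-4$ with $\ell=p^k$, let $T$ be any test with $\alpha(T)\le\varepsilon$, and define $T'$ as before. By \eqref{eq:good},
\[\tr T'\ge e^{n(S-1)}\rho(\Pi T'\Pi)\ge e^{n(S-1)}\big(1-\varepsilon-o(1)\big),\]
and $\beta(T)\ge M^{-n}e^{-18\theta E\ell^2}\tr T'$. The exponents per cell along the two sequences thus differ in the limit by at least $(1-21\theta)E-2$, which is positive.
\end{proof}

The second part rests on the following result. It says that, although tunnelling can change the eigenvectors of $\sigma_\Lambda$ drastically, it does not change its R\'enyi entropies per site.

\begin{theo}\label{theo:renyi}
Let $\sigma$ be a thermal state of a periodic finite-range interaction $\Phi$ on $\zz^d$. For $0<s<1$,
\[\lim_{L\to\infty}L^{-d}\log\tr\sigma_{\Lambda_L}^{\,s}=P(s\Phi)-sP(\Phi).\]
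\end{theo}

The proof selects, among many nested boundaries, one that is crossed few times. This idea comes from the work of Arad, Kitaev, Landau and Vazirani on the area law \cite{AKLV}.

\begin{proof}
Write $\Lambda=\Lambda_L$ and $n=L^d$. Constants now depend on $\Phi$ and $s$. It suffices to treat $\sigma=\gamma_{\Lambda'}$, with estimates that are uniform in all sufficiently large $\Lambda'$. Put $H=H_{\Lambda'}(\Phi)$, $Z=\tr e^{-H}$ and $Z_\Lambda=\tr e^{-H_\Lambda(\Phi)}$.

For any state $\omega$ on $\A_\Lambda$, monotonicity gives
\[D(\omega|\sigma_\Lambda)\le D(\omega\otimes\gamma_{\Lambda'\setminus\Lambda}|\gamma_{\Lambda'})\le D(\omega|\gamma_\Lambda)+o(n).\]
This is the inequality of Hiai and Petz \cite{HP93},
\begin{equation}\label{eq:hp}
\log\sigma_\Lambda\ge\log\gamma_\Lambda-o(n).
\end{equation}
Comparing eigenvalues yields the lower bound in the theorem.

For the upper bound let $w=\lceil\sqrt L\rceil$. Take cubes $\Lambda\subset\Lambda^1\subset\dots\subset\Lambda^w$, each obtained from the previous one by adding a layer of fixed thickness larger than the range of $\Phi$. Let $W_j$ be the sum of the terms that cross the boundary of $\Lambda^j$. It is a sum of at most $CL^{d-1}$ products $a\otimes a'$, with $a$ inside $\Lambda^j$, $a'$ outside, and $\|a\|,\|a'\|\le C$. For $z\in\cc^w$ put
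\[H(z)=H+\sum_j(z_j-1)W_j,\qquad\Omega(z)=Z^{-1/2}e^{-H(z)/2}=\sum_{k\in\mathbb N^w}z^k\Omega_k.\]
Then $\gamma_{\Lambda'}=\Omega\Omega^*$, where $\Omega=\sum_k\Omega_k$. We use H\"older's inequality for the Schatten quasi-norms. Combined with the Lie product formula, it gives $\|e^{-B}\|_u\le\|e^{-\re B}\|_u$ for every matrix $B$ and every $u>0$. We call an operator \emph{negligible} if its Hilbert--Schmidt norm is $O(e^{-cn})$ for every $c$.

Cauchy's estimate on the torus $|z_j|=L^{1/4}$ gives $\|\Omega_k\|_2\le e^{o(n)}L^{-|k|/4}$. So the sum of the $\Omega_k$ with $|k|>n$ is negligible. There remain at most $(n+1)^w=e^{o(n)}$ multi-indices. Each of them has a coordinate $m=k_j\le n/w$.

Fix such $k$ and $j$. Write $H(z)=B\otimes\id+\id\otimes B'+z_jW_j$, where $B$ acts inside $\Lambda^j$ and $B'$ outside. Extract the coefficient of $z_j^m$ by Duhamel's expansion, and the other coefficients by integrating over $|z_i|=1$. This represents $\Omega_k$ as an integral, against a complex measure of total variation $e^{o(n)}$, of products $X\otimes X'$ with
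\[X=e^{-t_0B}a_1e^{-t_1B}\cdots a_me^{-t_mB},\qquad
X'=Z^{-1/2}e^{-t_0B'}a_1'e^{-t_1B'}\cdots a_m'e^{-t_mB'}.\]
Here $t_i\ge0$ and $\sum t_i=1/2$. The layers have total volume $o(n)$, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
\tr(XX^*)^s\le e^{o(n)}\tr e^{-sH_\Lambda(\Phi)},\qquad\|X'\|_2^2\le e^{o(n)}/Z_\Lambda.
\end{equation}

Since $\|B\|\le Cn$, replacing each exponential in $X$ by its Taylor polynomial of degree $n^2$ changes $X$ by a negligible operator. There are $e^{o(n)}$ choices of $a_1,\dots,a_m$. For each of them, the approximation is a polynomial in at most $m+1+w$ variables $t_i,z_i$, of degree at most $n^4$ in each. So all the approximations span a space of dimension $e^{o(n)}$.

The approximations form a compact set. Choose among them a basis of their span with determinant of maximal modulus. By Cramer's rule, every approximation has coordinates of modulus at most $1$ in this basis. It follows that, up to a negligible operator, $\Omega_k$ is a \emph{sum} of $e^{o(n)}$ products $X\otimes X'$ that satisfy \eqref{eq:holder}.

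Summing over $k$, we get $\Omega=\sum_{i=1}^N\Xi_i$ with $N=e^{o(n)}$, where one $\Xi_i$ is negligible and the others are such products. We have $\Omega\Omega^*\le N\sum_i\Xi_i\Xi_i^*$, and $G\mapsto\tr G^s$ is increasing and subadditive on nonnegative matrices. Tracing out $\Lambda^j\setminus\Lambda$ multiplies $\tr G^s$ by at most the dimension of that factor, which is $e^{o(n)}$. Therefore \eqref{eq:holder} gives
\[\tr\sigma_\Lambda^s\le e^{o(n)}Z_\Lambda^{-s}\tr e^{-sH_\Lambda(\Phi)}+o(1).\]
The first term is $e^{o(n)}\tr\gamma_\Lambda^s$, and $\tr\gamma_\Lambda^s\ge1$. This proves the upper bound.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{theo:dich}]
Now $\rho_\Lambda$ commutes with $\sigma_\Lambda$, so the testing problem is classical. Let $e_0$ be the energy per site of $\rho$, and put $u=e_0+P(\Phi)=f(\rho,\Phi)+\log r$. Let $\lambda$ be a uniformly chosen eigenvalue of $\sigma_\Lambda$, counted with multiplicity. By the classical Neyman--Pearson argument, it suffices to show that $-n^{-1}\log\lambda\to u$ in probability.

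Fix $\kappa>0$. Under $\rho$, the variance of $H_\Lambda(\Phi)/n$ tends to $0$. So \eqref{eq:hp} shows that $\lambda<e^{-n(u+\kappa)}$ has vanishing probability. By Markov's inequality and Theorem~\ref{theo:renyi}, the event $\lambda>e^{-n(u-\kappa)}$ has probability at most
\[\exp\Big(n\big[s(e_0-\kappa)+P(s\Phi)-\log r\big]+o(n)\Big).\]
The pressure is differentiable at infinite temperature, so $P(s\Phi)=\log r-se_0+o(s)$. The bracket is therefore negative for small $s$.
\end{proof}

Theorem~\ref{theo:main} shows that the existence of a relative entropy rate, assumed in the asymptotic theorems of \cite[Section 4]{PW}, does not follow from thermal equilibrium. Adding faithfulness, uniqueness of both KMS states and exponential clustering does not help. The theorem also separates two testing problems that one might expect to be equivalent. For the same $\rho$ and $\Phi$, Stein's lemma holds against the Gibbs state of an isolated square \cite{Sag}, and it fails against the same square inside the infinite system.

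Our interactions are built for the purpose and have large spins. We do not know whether the phenomenon occurs in a standard model such as the Heisenberg model, or whether the interaction in the first part of Theorem~\ref{theo:dich} can always be taken invariant under all translations.

\end{document}
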